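\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\epsilon}
\newcommand{\bl}{\bar\ell}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
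\newcommand{\bN}{\mathbf N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\proj}{\mathrm{proj}}

\title{Algebraic Gaussian Partitioning and an Approximation Scheme\\ for Robustly Learning Semialgebraic Concepts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an approximation scheme for agnostically learning arbitrary Boolean functions of $k$ polynomial threshold functions (PTFs) of degree $r$ on $\R^d$. For fixed $k$, $r$ and $c>0$, and for any marginal that is smooth with respect to the standard Gaussian, the learner has error $(1+c)\opt+\eps$ and runs in time $d^{O(1)}2^{\polylog(1/\eps)}$. If an adversary replaces an $\eta$ fraction of the sample, the error bound grows by $(2+c)\eta$.

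Such schemes were known for concepts that depend on a few linear projections of the input. Beyond these, a dimension exponent independent of $\eps$ was known for a single PTF with error $O(\opt^{1-c})+\eps$, and for intersections of quadratic PTFs without noise.

Our main tool is a partitioning primitive that cuts space along polynomials. It lists quasi-polynomially many partitions. For any $k$ target polynomials, one of these partitions reduces the targets, cell by cell, to polynomials in variables that have nearly Gaussian moments even after conditioning on the label.
\end{abstract}

\section{Introduction}

Robust learning under Gaussian inputs is best understood for multi-index models, whose labels depend on a few linear projections. For broad families of these models, Diakonikolas, Kane and Ma \cite{DKM26} and Diakonikolas, Iakovidis, Kane and Ma \cite{DIKM26} obtain error $(1+c)\opt+\eps$ in time $d^{O(1)}2^{\polylog(1/\eps)}$. Their algorithms cut space by hyperplanes until the data in each cell have the low-degree moments of a reference distribution.

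Many basic concepts depend on all $d$ coordinates. Examples are ellipsoids, spherical shells, unions of these, and decision trees with polynomial splits. Hyperplane cuts do not reveal their structure. For instance, the uniform distribution on a thin shell of radius $\sqrt d$ is nearly Gaussian on every subspace of small dimension, however thin the shell is.

We show that the approximation scheme does not need the multi-index assumption: it holds for every class of semialgebraic sets of bounded description. Section~\ref{sec:i1} describes the partitioning primitive behind this result, and Section~\ref{sec:i2} states the learning guarantees.

\subsection{Algebraic Gaussian Partitioning}\label{sec:i1}

Write $\gamma=\mathcal N(0,I_d)$. We work under the same distributional assumption as \cite{DIKM26}.

\begin{definition}[Smoothness \cite{LMZ}]
For $q\ge1$ and $\sigma\in(0,1]$, a distribution $Q$ on $\R^d$ is \emph{$(q,\sigma)$-smooth} if $Q(E)\le\gamma(E)^{1/q}/\sigma$ for all measurable $E$.
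\end{definition}

\begin{theorem}[Algebraic Partitioning; Informal Version of Theorem~\ref{thm:part}]
Fix $k,r,\ell$, and let $L$ be large compared with $q\log(2/\sigma)$. From labeled samples with a $(q,\sigma)$-smooth marginal, one can compute in time $d^{O(r\ell)}\exp(\poly(L))$ a list of partitions of $\R^d$, cut out by polynomials of degree at most $r$. For any polynomials $p_1,\dots,p_k$ of degree at most $r$, there are a listed partition and a polynomial map $\bN:\R^d\to\R^m$ such that, after discarding an $O(1/L)$ fraction of the sample:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item On each cell, $p_i(x)$ is within $e^{-L^2}\|p_i\|_2$ of a polynomial of degree at most $r$ in $\bN(x)$.
\item Conditioned on the cell and the label, the Hermite moments of $\bN(x)$ of orders $1,\dots,\ell$ have average norm $O(1/L)$.
\end{enumerate}
\end{theorem}

\paragraph{Comparison with \cite{DIKM26}.}
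In a thin polyhedral cell, the unconstrained coordinates of a Gaussian remain Gaussian, and $\bN$ is the vector of these coordinates. Our cells are neighborhoods of varieties, which may be singular, and we prove nothing about the Gaussian restricted to them. Instead, $\bN$ depends on the target and appears only in the analysis. For this reason the algorithm outputs a list of partitions.

\subsection{Algorithmic Applications in Learning Theory}\label{sec:i2}

Let $\cF_{k,r}$ be the class of functions $F(\sign\,p_1(x),\dots,\sign\,p_k(x))$, where $F:\{\pm1\}^k\to\{\pm1\}$ is arbitrary, each $p_i$ has degree at most $r$, and $\sign(0)=1$. For a distribution $D$ on $\R^d\times\{\pm1\}$, let $\err_D(h)=\Pr[h(x)\ne y]$ and $\opt=\inf_{f\in\cF_{k,r}}\err_D(f)$.

An \emph{$\eta$-contaminated sample} \cite{BEK02} is an i.i.d.\ sample from $D$ in which an adversary, after seeing it, has replaced at most an $\eta$ fraction of the examples. Agnostic learning is the case $\eta=0$.

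\begin{theorem}[Approximation Scheme for Semialgebraic Concepts]\label{thm:main}
Fix $k,r\ge1$ and $c\in(0,1)$. There are constants $\ell$ and $C$, depending only on $k,r,c$, and an algorithm with the following guarantee. Let $D$ have a $(q,\sigma)$-smooth marginal and arbitrary labels. Given $q$, $\sigma$, $\eps\in(0,1/2)$ and an $\eta$-contaminated sample of size
\[
n=d^{O(r\ell)}\exp\Big(O_{k,r,c}\big((q\log\tfrac{2}{\sigma\eps})^{C}\big)\Big),
\]
the algorithm runs in time $\poly(n)$ and, with probability at least $9/10$, outputs $\hat h$ with
\[
\err_D(\hat h)\le(1+c)\,\opt+(2+c)\,\eta+\eps .
\]
Here $\ell=\ell(k,r,c/8)$ is the fooling degree of Definition~\ref{def:fool}, and $C=(2r\ell)^{O(r)}$.
\end{theorem}

\begin{table}[h]
\centering\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
\textbf{Concept class}&\textbf{Error}&\textbf{Time}&\textbf{Reference}\\\hline
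Functions of PTFs&$\opt+\eps$&$d^{\poly(1/\eps)}$&\cite{KOS08,Kan11b}\\
Functions of halfspaces&$(1+c)\opt+\eps$&$d^{O(1)}2^{\polylog(1/\eps)}$&\cite{DKM26,DIKM26}\\
One PTF&$O(\opt^{1-c})+\eps$&$\poly(d/\eps)$&\cite{DKKLZ24}\\
Intersections of quadratic PTFs&$\eps$, without noise&$d^{O(k)}2^{O(\log^3(1/\eps))}$&\cite{DKMRT26}\\
Functions of PTFs&$(1+c)\opt+\eps$&$d^{O(1)}2^{\polylog(1/\eps)}$&Theorem~\ref{thm:main}\\\hline
\end{tabular}
\caption{Learning under the Gaussian distribution, for fixed $k$, $r$ and $c$.}
\end{table}

Two special cases address questions from earlier work. For $k=1$, the authors of \cite{DKKLZ24} left open whether error $O(\opt)$ can be reached efficiently. We reach it, with quasi-polynomial dependence on $1/\eps$. For $\opt=\eta=0$, the theorem extends the qualitative guarantee of \cite{DKMRT26} from intersections of quadratics to all degrees and all Boolean combinations. Corollary~\ref{cor:rel} gives an analogous scheme for reliable learning.

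For Statistical Query algorithms, the exponent of $d$ must grow with $1/c$ \cite{DKPZ21,DIKM26} and with $k$ \cite{DKMRT26}. Our exponents are much larger than these lower bounds, and larger than those of \cite{DKMRT26} where that result applies. Our hypothesis is improper. We do not obtain polynomial dependence on $1/\eps$.

\subsection{Overview of Techniques}

\paragraph{Guessing the Cuts.}
The algorithm keeps a list of polynomials and partitions space by their rounded values. The Hermite moments of the cells, taken separately for each label, single out a \emph{detected subspace} of polynomials of each degree. Its dimension is polynomial in the logarithm of the number of cells. Cutting along all of it would raise this logarithm to a power in every round, and we need $\poly(L)$ rounds. We therefore add only $J$ elements of the subspace, trying all choices from a grid. The proof must then bound $J$ and the number of rounds without reference to the number of cells.

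\paragraph{Regularizing the Residual.}
The analysis writes the targets as polynomials in the listed cuts and in unknown \emph{residuals}, which span a space $W_j$ in each degree $j$. Two things can prevent a residual from behaving like a fresh Gaussian. It may correlate with a product of two lower-degree polynomials. It may also correlate with a combination of products of lower-degree residuals whose coefficients are detected polynomials. In either case we project the offending term out. In the second case the coefficients become new cuts. Cuts are never decomposed, so each step creates only $O(1)$ residuals, all of lower degree. A determinant potential bounds the number of steps.

\paragraph{One Tolerance per Degree.}
Regularizing all residuals to a tolerance that is small relative to their total number would be too expensive. Our tolerance in degree $j$ is small only relative to the number of residuals of degree at least $j$, which keeps all counts polynomial. To see that this suffices, we expand the Hermite moments of the residuals into diagrams. Each diagram has a vertex whose tolerance pays for all indices of the same or higher degree. The many indices of lower degree are summed at no cost by Bessel's inequality.

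\paragraph{From Partitions to Learning.}
Moment matching fools $\cF_{k,r}$. Within a typical cell, the target therefore has nearly the same mean under both labels, so the majority label is almost as accurate as the target. This gives constant additive error under smooth reweightings of the sample. Boosting turns it into a multiplicative guarantee.

\subsection{Related Work}

Polynomial regression achieves error $\opt+\eps$ with an exponent that depends on $\eps$ \cite{KKMS08,KOS08}. Daniely \cite{Dan15} gave an approximation scheme for homogeneous halfspaces. Robust learners for PTFs appear in \cite{DKS18,DKKLZ24}. The latter work also cuts along polynomials, but it regularizes the cuts and analyzes the conditioned Gaussian.

Several of our ingredients are borrowed. The plan of partitioning and then boosting, and the spectral analysis of Hermite tensors of smooth distributions, come from \cite{DKM26,DIKM26}. Averaging moment matrices over cells and predicting a constant on each cell follows \cite{DIKZ25}. Splitting off products until a Gaussian polynomial becomes regular is the method of Kane \cite{Kan11a} and of De and Servedio \cite{DS14}. That small contractions force Gaussian behavior goes back to \cite{NP05}. The degree-by-degree bookkeeping is modeled on the relative regularization of Lampert and Ziegler \cite{LZ21}. The filter is standard \cite{DK23}, and the boosting argument is that of \cite{KK09,Fel10}. The new parts are the process of Section~\ref{sec:process}, in which cuts enter only as coefficients, and its analysis in Section~\ref{sec:diag}.

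\paragraph{Organization.}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:part} proves the partitioning theorem. Sections~\ref{sec:learn} and~\ref{sec:rel} derive the learning results.

\section{Preliminaries and Notations}\label{sec:prelim}

We assume $d\ge2$ and count arithmetic operations, with eigendecomposition as a polynomial-time primitive. For a function $u$, $\|u\|_p$ is its $L_p(\gamma)$ norm.

\paragraph{Tensors.}
Let $\cT_j=(\R^d)^{\otimes j}$ with the Frobenius norm $\|\cdot\|$. Let $\cS_j$ be the subspace of symmetric tensors, and let $\Sym$ be the orthogonal projection onto it. The $d^i\times d^{j-i}$ flattening of $\bw\in\cT_j$ is $\bw^{(i)}$. Contracting $\ba$ with $\bb$ along some legs is a product of flattenings. The result therefore has norm at most $\|\ba\|_{\rm op}\|\bb\|\le\|\ba\|\|\bb\|$, where the operator norm refers to the flattening along those legs.

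\paragraph{Gaussian Space.}
In any dimension, the Hermite tensors $\He_t(x)$ are determined by the triangular system
\begin{equation}\label{eq:herm}
\prod_{a=1}^t x_{s_a}=\sum_{\mathcal M}\ \prod_{\{a,b\}\in\mathcal M}\ind[s_a=s_b]\cdot\He_{t-2|\mathcal M|}(x)_{(s_a:\,a\text{ unmatched})},
\end{equation}
where $\mathcal M$ ranges over partial matchings of $[t]$. Put $I_j(\bw)=\langle\bw,\He_j(x)\rangle$, so that $I_j(\bw)=I_j(\Sym\,\bw)$. Every polynomial is uniquely a sum $\sum_jI_j(\bw_j)$ with $\bw_j\in\cS_j$, and its squared $L_2$ norm is $\sum_jj!\|\bw_j\|^2$.

Consider vertices $1,\dots,t$, where vertex $a$ has $j_a$ legs. A \emph{diagram} $\Gamma$ is a partial matching of the legs in which no edge joins two legs of one vertex. Let $o(\Gamma)$ be the number of unmatched, or \emph{open}, legs. Let $\Gamma(\bw_1,\dots,\bw_t)\in\cT_{o(\Gamma)}$ be obtained from $\bw_1\otimes\dots\otimes\bw_t$ by contracting along the edges.

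\begin{fact}[{\cite{Jan97,CW01}}]\label{fact:gauss}
For $\bw_a\in\cS_{j_a}$, we have $\prod_aI_{j_a}(\bw_a)=\sum_\Gamma I_{o(\Gamma)}(\Gamma(\bw_1,\dots,\bw_t))$. A nonzero polynomial $u$ of degree at most $j$ satisfies $\|u\|_p\le(p-1)^{j/2}\|u\|_2$ for $p\ge2$, and $\gamma(|u|\le\theta\|u\|_2)=O(j\theta^{1/j})$ for $\theta>0$.
\end{fact}

\paragraph{Moment Matching.}
Below, $G$ denotes a standard Gaussian vector in $\R^m$.

\begin{definition}[Fooling Degree]\label{def:fool}
Let $\ell(k,r,\alpha)$ be the least $\ell\ge1$ with the following property. For every $m$, every random vector $X\in\R^m$ whose moments of degree at most $\ell$ equal those of $G$, and every $f\in\cF_{k,r}$ on $\R^m$, we have $|\E f(X)-\E f(G)|\le\alpha$.
\end{definition}

\begin{fact}[{\cite[Proposition 12]{STW24}}, extending \cite{Kan11a}]\label{fact:stw}
We have $\ell(1,r,\alpha)=O_r(\alpha^{-4r\cdot7^r})$.
\end{fact}

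This gives a bound for every $k$, namely $\ell(k,r,\alpha)\le\ell(1,kr,\alpha')$ with $\alpha'=2^{-k-2}\alpha$. To see this, assume that no $p_i$ is the zero polynomial, and put $p_A=\prod_{i\in A}p_i$. Outside $Z=\{p_{[k]}=0\}$, the Fourier expansion of $F$ gives $f=\sum_A\widehat F(A)\,\sign\,p_A$, with $\sum_A|\widehat F(A)|\le2^{k/2}$. Since $2\cdot\ind_Z=\sign(p_{[k]})+\sign(-p_{[k]})$, we have $\Pr[X\in Z]\le\alpha'$. The total error is thus at most $2^{k/2}\alpha'+(1+2^{k/2})\alpha'\le\alpha$.

We need a version for approximate moments in which the tolerance does not depend on $m$.

\begin{lemma}[Dimension-Free Fooling]\label{lem:fool}
Let $\ell=\ell(k,r,\alpha)$, and let $X\in\R^m$ have finite support. Then every $f\in\cF_{k,r}$ satisfies
\[
|\E f(X)-\E f(G)|\le\alpha+2\theta,\qquad\text{where }\ \theta=3^\ell\sum_{t=1}^\ell\|\E\,\He_t(X)\|.
\]
\end{lemma}

\begin{proof}
Let $u$ be a polynomial of degree at most $\ell$ on $\R^m$. H\"older's inequality gives $\|u\|_2^3\le\|u\|_1\|u\|_4^2$, so $\|u\|_2\le3^\ell\|u\|_1$ by Fact~\ref{fact:gauss}. Expanding $u$ in Hermite tensors then gives $|\E u(X)-\E u(G)|\le\theta\|u\|_1$.

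By the Hahn--Banach theorem, there is a function $\chi$ with $|\chi|\le\theta$ such that $\E u(X)-\E u(G)=\E[\chi(G)u(G)]$ for all such $u$. In particular $\E\chi(G)=0$. Hence
\[
\frac{\mathrm{Law}(X)+(\theta-\chi)\,\mathrm{Law}(G)}{1+\theta}
\]
is a probability measure. It has exactly the Gaussian moments through degree $\ell$, and it is within total variation distance $\theta$ of $\mathrm{Law}(X)$. Now apply Definition~\ref{def:fool} to this measure.
\end{proof}

\section{Algebraic Partitioning in Quasi-Polynomial Time}\label{sec:part}

Fix $k,r,\ell\ge1$ and put $\bl=r\ell$. In the proofs of this section, implicit constants may depend on $k,r,\ell$. The parameter $L$ is at least a large constant $L_0$ that depends on the same quantities.

The input is a probability distribution $\mu$ on a finite labeled sample $S$. Let $\cU$ be the set of polynomials $u$ of degree at most $\bl$ with $\|u\|_2=1$. Smoothness will be used only through the following consequence, which we verify in Section~\ref{sec:proofmain}.

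\begin{definition}[Tame Subsets]
Let $M(b)=5\,(2L(2+\log b))^{\bl}$. A subset $S_0\subseteq S$ is \emph{$(L,B)$-tame} for $\mu$ if $\int_{S_0}\max_{i\le b}u_i(x)^2\,d\mu\le M(b)$ for all $b\le B$ and all $u_1,\dots,u_b\in\cU$.
\end{definition}

The \emph{atoms} of a partition $\cP$ are the sets $R\times\{y\}$ with $R\in\cP$ and $y\in\{\pm1\}$. We write $R(x)$ for the cell containing $x$.

\begin{theorem}[Algebraic Partitioning Algorithm]\label{thm:part}
There is a constant $C=(2\bl)^{O(r)}$ such that, for every $L\ge L_0$, the following holds with some $B\le\exp(L^C)$. Algorithm~\ref{alg} runs in time $\poly(|S|,d^{\bl})\exp(L^C)$ and lists at most $\exp(L^C)$ pairs $(\cP,\nu)$. Each $\cP$ is the partition of $\R^d$ by the signs of at most $B$ polynomials of degree at most $r$, and it has at most $B$ atoms. Each $\nu\le\mu$ is a measure on $S$ such that
\begin{enumerate}[label=(\roman*)]
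\item $\nu(S_0)\ge\mu(S_0)-2/L$ for every $(L,B)$-tame $S_0$.
\end{enumerate}
Moreover, let $p_1,\dots,p_k$ have degree at most $r$ and $\|p_i\|_2=1$. Then there are a listed pair $(\cP,\nu)$, a polynomial map $\bN:\R^d\to\R^m$, and polynomials $g_{R,i}:\R^m\to\R$ of degree at most $r$ such that
\begin{enumerate}[label=(\roman*),start=2]
\item outside a set of $\nu$-mass at most $1/L$, we have $|p_i(x)-g_{R(x),i}(\bN(x))|<e^{-L^2}$ for all $i\in[k]$;
\item $\sum_{t=1}^{\ell}\sum_\omega\big\|\int_\omega\He_t(\bN(x))\,d\nu\big\|\le1/L$, where $\omega$ ranges over the atoms of $\cP$.
\end{enumerate}
\end{theorem}

\subsection{Partitioning Algorithm}

\paragraph{Parameter Choices.}
Set $\delta=e^{-2L^2}$ and $T_{r+1}=0$. For $j=r,r-1,\dots,1$, define
\begin{equation}\label{eq:par}
m_j=k+3T_{j+1},\qquad
\tau_j=L^{-\bl-2}m_j^{-\ell},\qquad
T_j=T_{j+1}+m_j\big\lceil8m_j\tau_j^{-2}\log(2/\delta^2)\big\rceil .
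\end{equation}
Note that $m_1\ge\dots\ge m_r$. Next define, in this order,
\begin{gather*}
T=T_1+1,\qquad J=m_1^r,\qquad B=2\big(2\lceil\delta^{-2}\rceil+1\big)^{TJ},\\
\bar M=\sqrt{\bl!\,L\,M(B)},\qquad m_0=\lceil\bl\bar M^2/\tau_1^2\rceil,\qquad\rho=1/\lceil2\sqrt{m_0J}\rceil .
\end{gather*}
For $j\ge2$ we have $m_{j-1}\le L^{2\bl+7}m_j^{2\ell+2}$. Consequently $T$, $J$, $\log B$, $m_0$ and $1/\tau_1$ are all at most $L^{(2\bl)^{O(r)}}$.

\paragraph{Cells.}
Let $K$ be a list of at most $TJ$ polynomials, called \emph{cuts}. The \emph{index} of $x$ for a cut $u$ is $\lfloor u(x)/\delta\rfloor$, clipped to $[-\lceil\delta^{-2}\rceil,\lceil\delta^{-2}\rceil]$. Two points lie in the same cell of $\cP(K)$ if all their indices agree. This partition has at most $B$ atoms and is defined by at most $B$ signs.

\paragraph{Filtering.}
The first subroutine removes points on which some polynomial is too large.

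\begin{lemma}[Filter]\label{lem:filter}
Given $\mu'\le\mu$ and a partition of $S$ into at most $b\le B$ parts $\omega$, one can compute in time $\poly(|S|,d^{\bl})$ a measure $\nu\le\mu'$ with
\[
\sum_\omega\max_{u\in\cU}\int_\omega u^2\,d\nu\le L\,M(b).
\]
Moreover, $\nu(S_0)\ge\mu'(S_0)-1/L$ for every $(L,B)$-tame $S_0$.
\end{lemma}

\begin{proof}
Start from $\nu=\mu'$. The maximizers $u_\omega$ are top eigenvectors of second-moment matrices in the orthonormal Hermite basis. Give each point of $\omega$ the score $u_\omega(x)^2$, and let $\lambda$ be the largest score on the support of $\nu$. While the required inequality fails, multiply each weight by $1-\text{score}/\lambda$ and recompute.

Every step deletes a point from the support, so there are at most $|S|$ steps. A step removes total mass more than $LM(b)/\lambda$. By tameness, at most $M(b)/\lambda$ of this comes from $S_0$. Since the total mass removed is at most $1$, the set $S_0$ loses at most $1/L$.
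\end{proof}

Given $\cP(K)$, we obtain $\nu$ by filtering $\mu$ twice: first with the trivial partition and $b=1$, and then with the atoms and $b=B$. The first pass ensures that
\begin{equation}\label{eq:second}
\int u^2\,d\nu\le L\,M(1)\,\|u\|_2^2=O(L^{2\bl})\,\|u\|_2^2\qquad\text{whenever }\deg u\le\bl .
\end{equation}
Put $\bb_{\omega,t}=\int_\omega\He_t(x)\,d\nu$. Its norm equals $\int_\omega I_t(\bc)\,d\nu$ for some unit $\bc\in\cS_t$. By Cauchy--Schwarz,
\[
\|\bb_{\omega,t}\|^2\le t!\,\nu(\omega)\max_{u\in\cU}\int_\omega u^2\,d\nu\qquad(1\le t\le\bl).
\]
The second pass and another application of Cauchy--Schwarz now give $\sum_\omega\|\bb_{\omega,t}\|\le\bar M$.

\paragraph{Detected Subspaces.}
For $i\in[r]$, omitting zero terms, define
\[
\Sigma_i=\sum_{t=i}^{\bl}\sum_\omega\frac{\bb_{\omega,t}^{(i)}\big(\bb_{\omega,t}^{(i)}\big)^{\top}}{\|\bb_{\omega,t}\|}.
\]
Let $V_i\subseteq\cS_i$ be spanned by the eigenvectors of $\Sigma_i$ with eigenvalue greater than $\tau_1^2/\bar M$. Also put $V_0=\R$. The trace of $\Sigma_i$ is at most $\bl\bar M$, so $\dim V_i\le m_0$.

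\begin{lemma}[Undetected Factors Have Small Moments]\label{lem:detect}
Let $i\in[r]$ and $i\le t\le\bl$. For finite families $\ba_s\in V_i^\perp\subseteq\cT_i$ and $\bc_s\in\cT_{t-i}$,
\[
\sum_\omega\Big(\sum_s\langle\ba_s\otimes\bc_s,\bb_{\omega,t}\rangle^2\Big)^{1/2}\le\tau_1\Big(\sum_s\|\ba_s\otimes\bc_s\|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Apply Cauchy--Schwarz over $\omega$ with weights $\|\bb_{\omega,t}\|$. The square of the left side is at most $\bar M\sum_s\|\bc_s\|^2\,\ba_s^\top\Sigma_i\ba_s$. Finally, $\ba_s^\top\Sigma_i\ba_s\le\tau_1^2\|\ba_s\|^2/\bar M$.
\end{proof}

\begin{algorithm}[h]
\caption{\textsc{AlgebraicPartition}$(K,\mathit{depth})$, started with $K=\emptyset$ and $\mathit{depth}=0$}\label{alg}
\begin{algorithmic}[1]
\State Form $\cP(K)$, compute $\nu$ by filtering $\mu$ twice, and add $(\cP(K),\nu)$ to the output list.
\If{$\mathit{depth}=T$} \Return \EndIf
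\For{$i\in[r]$}
\State Compute $V_i$ and fix an orthonormal basis of it.
\State Let $\mathcal G_i$ consist of the $\ba\in V_i$ with $\|\ba\|\le1$ whose coordinates are integer multiples of $\rho$.
\For{$(\ba_1,\dots,\ba_J)\in\mathcal G_i^J$}
\State Call \textsc{AlgebraicPartition}$(K\cup\{I_i(\ba_1),\dots,I_i(\ba_J)\},\ \mathit{depth}+1)$.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Regularizing the Residual}\label{sec:process}

Fix $p_1,\dots,p_k$ as in Theorem~\ref{thm:part}. We describe a path in the recursion tree. This path is used only in the analysis.

Along the path we maintain \emph{residual spaces} $W_j\subseteq\cS_j$, one for each \emph{level} $j\in[r]$. Initially $W_j$ is spanned by the order-$j$ Hermite coefficients of $p_1,\dots,p_k$.

\begin{definition}[Stability]
The state is \emph{stable} if, with the spaces $V_i$ of the current node, every $j\in[r]$ and every unit $\bw\in W_j$ satisfy both conditions below.
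\begin{enumerate}[label=(S\arabic*)]
\item $\|\bw^{(i)}\|_{\rm op}\le\tau_j$ for all $1\le i\le j-1$.
\item $\|\proj_{V_{i_0}\otimes W_{i_1}\otimes\dots\otimes W_{i_n}}\bw\|\le\tau_j$ whenever $j=i_0+i_1+\dots+i_n$ with $n\ge0$, $i_0\ge0$ and $1\le i_1,\dots,i_n\le j-1$.
\end{enumerate}
\end{definition}

Each level is divided into \emph{epochs}. At level $j$ we also keep a linear map $A_j$, whose domain is the space $W_j$ as it was at the start of the current epoch. This map has operator norm at most $1$, its range is the current $W_j$, and its nonzero singular values are at least $\delta$. At the start of an epoch it is the identity. All levels start an epoch at the root.

\paragraph{Moves.}
Suppose that a unit $\bw\in W_j$ violates stability. A \emph{move at level $j$} first chooses a tensor $\be\in\cS_j$, a polynomial $\Phi$, and a child of the current node.

If (S1) fails, there are unit tensors $\ba\in\cS_i$ and $\bb\in\cS_{j-i}$ with $\langle\bw,\ba\otimes\bb\rangle>\tau_j$. They can be taken symmetric because $\bw$ is symmetric. Put
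\[
\be=\Sym(\ba\otimes\bb),\qquad\Phi=I_i(\ba)\,I_{j-i}(\bb).
\]
Add $\ba$ to $W_i$ and $\bb$ to $W_{j-i}$, and pass to any child.

If (S2) fails, expand the projection in orthonormal bases of $W_{i_1},\dots,W_{i_n}$ as
\[
\sum_\pi\ba^*_\pi\otimes\bw_{\pi_1}\otimes\dots\otimes\bw_{\pi_n},\qquad\ba_\pi^*\in V_{i_0}.
\]
Its norm $\lambda$ exceeds $\tau_j$. By Lemma~\ref{lem:stop} below, applied to the moves made so far, there are at most $J$ tuples $\pi$. If $i_0=0$, put $\ba_\pi=\ba^*_\pi/\lambda\in\R$ and pass to any child. If $i_0\ge1$, obtain $\ba_\pi\in\mathcal G_{i_0}$ by rounding the coordinates of $\ba^*_\pi/\lambda$ toward zero, and pass to a child that adds all the cuts $I_{i_0}(\ba_\pi)$. The total squared rounding error is at most $m_0J\rho^2\le1/4$, so $\sum_\pi\langle\ba^*_\pi,\ba_\pi\rangle\ge\lambda/2$. Put
\[
\be=\Sym\sum_\pi\ba_\pi\otimes\bw_{\pi_1}\otimes\dots\otimes\bw_{\pi_n},\qquad
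\Phi=\sum_\pi I_{i_0}(\ba_\pi)\,I_{i_1}(\bw_{\pi_1})\cdots I_{i_n}(\bw_{\pi_n}).
\]

In both cases, there are $\bu_i\in\cS_i$ such that
\begin{equation}\label{eq:move}
\|\be\|\le1,\qquad\langle\bw,\be\rangle\ge\tau_j/2,\qquad
\Phi=I_j(\be)+\sum_{i=0}^{j-1}I_i(\bu_i),\qquad\|\bu_i\|\le J(2r)^r .
\end{equation}
The expansion of $\Phi$ follows from the product formula. The last bound follows from $\|\bu_i\|\le\|\Phi\|_2$, H\"older's inequality and hypercontractivity. The move ends with two updates.
\begin{enumerate}
\item For each $1\le i<j$, add $\bu_i$ to $W_i$ and start a new epoch at level $i$.
\item Replace $A_j$ by $\proj_{\be^\perp}A_j$. Delete from its singular value decomposition all terms with singular value in $(0,\delta)$, and call their unit left singular vectors \emph{discarded}. Let $W_j$ be the range of the resulting map.
\end{enumerate}
Levels above $j$ are unchanged.

\begin{lemma}[Termination]\label{lem:stop}
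In any sequence of moves, there are at most $T_j$ moves at levels $j,\dots,r$. Moreover, $\dim W_j\le m_j$ throughout, and at most $m_j$ vectors are discarded at level $j$. In particular, the path reaches a stable state at depth less than $T$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. The space $W_j$ starts with at most $k$ generators and gains at most three for each move at a higher level. Moves at level $j$ do not increase its dimension, and each discarded vector lowers the dimension by one. This proves both bounds by $m_j=k+3T_{j+1}$. The number of epochs at level $j$ is at most $1+T_{j+1}\le m_j$.

Within an epoch, write $A=A_j$ and consider the potential $\det(I+\delta^{-2}A^\top A)$. It always lies in $[1,(2/\delta^2)^{m_j}]$. Let $\hat\be=\be/\|\be\|$. The projection replaces $A^\top A$ by $A^\top A-A^\top\hat\be\hat\be^\top A$, so it multiplies the potential by
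\[
1-\hat\be^\top A(\delta^2I+A^\top A)^{-1}A^\top\hat\be\ \le\ 1-\tfrac12\|\proj_{W_j}\hat\be\|^2\ \le\ 1-\tau_j^2/8 .
\]
The first inequality holds because the nonzero singular values are at least $\delta$. The second follows from \eqref{eq:move}. Deleting singular values can only lower the potential. An epoch therefore contains at most $8m_j\tau_j^{-2}\log(2/\delta^2)$ moves at level $j$, and \eqref{eq:par} completes the induction.
\end{proof}

From now on, $K$, $\cP$, $\nu$, $V_i$ and $W_j$ refer to the stable state. Choose orthonormal bases of $W_1,\dots,W_r$, and enumerate all their elements as $\bw_1,\dots,\bw_m$, with $\bw_s\in W_{j(s)}$. Define
\[
\bN=(N_1,\dots,N_m),\qquad N_s=I_{j(s)}(\bw_s)/\sqrt{j(s)!}.
\]

\begin{lemma}[The Targets Are Polynomials in the Residuals]\label{lem:rep}
There are polynomials $g_{R,i}$ of degree at most $r$ that satisfy item (ii) of Theorem~\ref{thm:part}.
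\end{lemma}

\begin{proof}
We use three kinds of variables: the cuts in $K$, the polynomials $N_s$, and the polynomials $\delta I_j(\bu)$ for discarded vectors $\bu$. A \emph{formula} is a polynomial in these variables. Its \emph{weight} is the sum of the absolute values of its coefficients.

We claim that there are bounds $1=\Lambda_0\le\dots\le\Lambda_r=L^{O(1)}$ with the following property. If $\bv$ lies in $W_j$ at the start of an epoch at level $j$, and $\|\bv\|\le1$, then $I_j(\bv)$ is identically equal to a formula of degree at most $j$ and weight at most $\Lambda_j$.

We prove this by induction on $j$. Follow $\bv$ through the process. During an epoch its current image is $A_j\bv$. When a new epoch starts, this image lies in the new $W_j$ and has norm at most $1$, so we continue with it in place of $\bv$. Summing the changes gives
\[
\bv=\bv^*+\sum_\be\lambda_\be\,\be+\sum_\bu\theta_\bu\,\delta\bu .
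\]
Here $\bv^*$ lies in the final $W_j$ and has norm at most $1$. The first sum runs over later moves at level $j$, and $|\lambda_\be|\le1/\|\be\|\le2/\tau_j$. The second runs over vectors discarded at level $j$, and $|\theta_\bu|\le1$. The terms $\bv^*$ and $\delta\bu$ contribute weight at most $\sqrt{r!\,m_j}+m_j$.

For each $\be$, equation \eqref{eq:move} gives $I_j(\be)=\Phi-\sum_{i<j}I_i(\bu_i)$. Consider the nonconstant factors in $\Phi$ other than cuts, and the terms $I_i(\bu_i)$ with $i\ge1$. Each comes from a tensor that lies in some $W_i$ with $i<j$ at the start of the epoch opened by this move. By induction, $I_j(\be)$ has a formula of degree at most $j$ and weight at most $J\Lambda_{j-1}^r+rJ(2r)^r\Lambda_{j-1}$. There are at most $T$ moves, so $\Lambda_j=L^{O(1)}$. This proves the claim.

It follows that each $p_i$ equals a formula of degree at most $r$ and weight at most $(r+1)\Lambda_r$. To obtain $g_{R,i}$, replace each cut by $\delta$ times its index on $R$, and replace each variable $\delta I_j(\bu)$ by $0$.

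The cuts, the $N_s$, and the polynomials $I_j(\bu)$ are $L^{O(1)}$ in number, and each has $L_2$ norm at most $\sqrt{r!}$. By \eqref{eq:second} and Markov's inequality, there is $1\le Y=L^{O(1)}$ such that they are all at most $Y$ in absolute value, outside a set of $\nu$-mass at most $1/L$. At the remaining points no index is clipped, and each substitution changes a variable by at most $\delta Y$. The value of the formula thus changes by at most
\[
(r+1)\Lambda_r\cdot r(2Y)^r\delta=L^{O(1)}e^{-2L^2}<e^{-L^2}.\qedhere
\]
\end{proof}

\subsection{Stable Residuals Have Gaussian Moments}\label{sec:diag}

\begin{lemma}[Conditional Moment Matching]\label{lem:diag}
In a stable state, $\sum_\omega\|\int_\omega\He_t(\bN)\,d\nu\|=O(L^{-2})$ for every $1\le t\le\ell$.
\end{lemma}

\begin{proof}
\textbf{Expansion into diagrams.}
Call two vertices of a diagram \emph{twins} if all legs of each are matched to the other. For $s=(s_1,\dots,s_t)$ and $j_a=j(s_a)$, we have
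\begin{equation}\label{eq:diag}
\He_t(\bN)_s=\prod_{a=1}^t(j_a!)^{-1/2}\sum_{\Gamma\text{ without twins}}I_{o(\Gamma)}\big(\Gamma(\bw_{s_1},\dots,\bw_{s_t})\big).
\end{equation}
To verify this, apply the product formula to $\prod_aN_{s_a}$ and group the diagrams by their pairs of twins. Twins $a,b$ can be joined in $j_a!$ ways. After normalization, these contribute the factor $\ind[s_a=s_b]$, by orthonormality. The right side of \eqref{eq:diag} therefore solves the system \eqref{eq:herm} with $x=\bN$, whose solution is unique.

There are $O(1)$ degree patterns $(j_1,\dots,j_t)$ and $O(1)$ diagrams for each. Fix a pattern and a diagram $\Gamma$ without twins, and let $o=o(\Gamma)\le\bl$. Put $\bt_s=\Gamma(\bw_{s_1},\dots,\bw_{s_t})$, where $s$ ranges over the tuples with this pattern. It suffices to prove that
\begin{equation}\label{eq:goal}
\sum_\omega\Big\|\Big(\int_\omega I_o(\bt_s)\,d\nu\Big)_s\Big\|=O(L^{-2}).
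\end{equation}

\medskip\noindent\textbf{Summing over absorbed vertices.}
Call a vertex \emph{absorbed} if all its legs are matched to a single other vertex, and a \emph{host} otherwise. Since there are no twins, an absorbed vertex is attached to a host of strictly larger degree. In particular, hosts exist. Let $v$ be a host of the smallest degree, and call this degree $j$. Every host has degree at least $j$, so the indices of the hosts can be chosen in at most $m_j^\ell$ ways. Fix such a choice.

For each host $a$, contract $\bw_{s_a}$ with the vertices that it absorbs. Keep the indices of those vertices as additional free legs, and call the result $X_a$. Absorbing a vertex of degree $i$ applies the map $\bc\mapsto(\langle\bc,\bw_{s'}\rangle)_{s':\,j(s')=i}$ to $i$ of the legs. By Bessel's inequality this map has operator norm at most $1$. Hence $\|X_a\|\le1$, regardless of how large the lower-degree spaces are.

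The array of the tensors $\bt_s$, over all indices of absorbed vertices, is obtained by contracting the $X_a$ along the edges between hosts. We may merge the hosts one at a time, so the norm of this array is at most the product of the norms of the pieces.

\medskip\noindent\textbf{Using stability at $v$.}
There are two cases.

\emph{Case 1: $v$ shares $i\ge1$ edges with another host $a$.} Since $v$ is not absorbed, $i\le j-1$. The flattening of $X_v$ along these legs is $\bw_{s_v}^{(i)}$ multiplied by a matrix of operator norm at most $1$. By (S1), its operator norm is at most $\tau_j$. Merging $v$ with $a$ first shows that the array has norm at most $\tau_j$. In this case put $\bt_s'=\bt_s$ and $\bt_s''=0$.

\emph{Case 2: $v$ shares no edge with another host.} Let $v$ have $i_0\ge0$ open legs and absorb vertices of degrees $i_1,\dots,i_n\le j-1$. Write $X_v=X_v'+X_v''$, where $X_v'$ is obtained by projecting the open legs onto $V_{i_0}$. By (S2),
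\[
\|X_v'\|=\|\proj_{V_{i_0}\otimes W_{i_1}\otimes\dots\otimes W_{i_n}}\bw_{s_v}\|\le\tau_j,
\qquad\text{while}\qquad\|X_v''\|\le1.
\]
Split $\bt_s=\bt_s'+\bt_s''$ accordingly. If $i_0=0$, then $\bt_s''=0$. Otherwise, list the open legs of $v$ first, which does not affect $I_o$. Since $v$ is not joined to any other host, we then have $\bt_s''=\ba_s\otimes\bc_s$ with $\ba_s\in V_{i_0}^\perp$.

In both cases, summing over the indices of the hosts gives
\[
\sum_s\|\bt_s'\|^2\le\tau_j^2m_j^\ell,\qquad\sum_s\|\bt_s''\|^2\le m_j^\ell .
\]

\medskip\noindent\textbf{Summing over atoms.}
The tensors $\bt_s'$ do not depend on the atom. By the triangle inequality and \eqref{eq:second}, their contribution to \eqref{eq:goal} is at most
\[
\int\Big(\sum_sI_o(\bt_s')^2\Big)^{1/2}d\nu\le\Big(\sum_s\int I_o(\bt_s')^2\,d\nu\Big)^{1/2}=O\big(L^{\bl}\,\tau_j\,m_j^{\ell/2}\big)=O(L^{-2}).
\]
For the other part, $\int_\omega I_o(\bt_s'')\,d\nu=\langle\bt''_s,\bb_{\omega,o}\rangle$. By Lemma~\ref{lem:detect}, its contribution is at most $\tau_1m_j^{\ell/2}\le L^{-2}$. This proves \eqref{eq:goal}.
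\end{proof}

\subsection{Proof of the Partitioning Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
The recursion has depth $T$, and each node has at most $r(2/\rho+1)^{m_0J}$ children. For a suitable $C=(2\bl)^{O(r)}$, the parameter choices give the stated bounds on $B$, on the length of the list, and on the running time.

Item (i) follows by applying Lemma~\ref{lem:filter} twice. Given $p_1,\dots,p_k$, Lemma~\ref{lem:stop} provides a node with a stable state. At this node, item (ii) is Lemma~\ref{lem:rep}. Item (iii) follows from Lemma~\ref{lem:diag} once $L_0$ is large enough.
\end{proof}

\section{Efficient Agnostic Learning via Algebraic Partitioning}\label{sec:learn}

We first build a weak learner for weighted samples. We then boost it and show that the result generalizes.

\subsection{Weak Learning Algorithm}

The weak learner runs Algorithm~\ref{alg}. Among all hypotheses that are constant on the cells of a listed partition, it returns one with the least error under $\mu$. This requires only a majority vote in each cell of each partition.

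\begin{theorem}[Weak Learner]\label{thm:weak}
Let $\alpha\in(0,1)$ and $\ell=\ell(k,r,\alpha)$, and let $L$ be sufficiently large in terms of $k,r,\alpha$. Let $f=F(\sign\,p_1,\dots,\sign\,p_k)\in\cF_{k,r}$ with $\|p_i\|_2=1$. Suppose that $S_0$ is $(L,B)$-tame for $\mu$, and that all $(x,y)\in S_0$ satisfy $y=f(x)$ and $\min_i|p_i(x)|\ge e^{-L^2}$. Then the output $h$ satisfies
\[
\mu(h\ne y)\le\mu(S\setminus S_0)+\alpha .
\]
\end{theorem}

\begin{proof}
Take $(\cP,\nu)$, $\bN$ and $g_{R,i}$ from Theorem~\ref{thm:part}. Define
\[
f_R=F(\sign\,g_{R,1},\dots,\sign\,g_{R,k}),\qquad\tilde f(x)=f_{R(x)}(\bN(x)).
\]
By item (ii) and the margin assumption, $\nu(\tilde f\ne y)\le\nu(S\setminus S_0)+1/L$.

Let $\theta_R=\E f_R(G)\in[-1,1]$. Apply Lemma~\ref{lem:fool} to the conditional law of $\bN$ on each atom of positive mass. Multiplying by the masses, summing, and using item (iii), we get
\[
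\int y\tilde f\,d\nu\le\sum_R\theta_R\int_{x\in R}y\,d\nu+\alpha+\frac{2\cdot3^\ell}{L}.
\]
Let $h'$ be the majority label under $\nu$ on each cell. The sum on the right is at most $\int yh'\,d\nu$. Hence $\nu(h'\ne y)\le\nu(\tilde f\ne y)+\alpha/2+3^\ell/L$.

By item (i), the measure $\mu-\nu$ has total mass at most $(\mu-\nu)(S\setminus S_0)+2/L$. Therefore
\[
\mu(h\ne y)\le\mu(h'\ne y)\le\mu(S\setminus S_0)+\frac\alpha2+\frac{3^\ell+3}{L}\le\mu(S\setminus S_0)+\alpha.\qedhere
\]
\end{proof}

\subsection{Agnostic Learning under Gaussian-Smooth Distributions}\label{sec:proofmain}

The next lemma is agnostic boosting \cite{KK09,Fel10}, in a form suited to a fixed contaminated sample.

\begin{lemma}[Boosting]\label{lem:boost}
Let $\alpha\le1/8$, $\xi\in(0,1)$, $S_0\subseteq S$ and $\beta=|S\setminus S_0|/|S|$. Suppose that, for every distribution $\mu$ on $S$ with weights at most $2/(\xi|S|)$, a weak learner returns $h$ with $\mu(h\ne y)\le\mu(S\setminus S_0)+\alpha$. Then $1+\xi^{-2}$ calls suffice to find $\hat h$ whose error on $S$ is at most $(\beta+2\xi)/(1-4\alpha)$.
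\end{lemma}

\begin{proof}
In this proof $\E$ is the average over $S$. Maintain a function $\psi:\R^d\to[-1,1]$, initially $0$. Put $\hat h=\sign\,\psi$ and $w=|y-\psi|=y(y-\psi)$, and let $\hat\beta$ be the error of $\hat h$ on $S$.

If $\E w<\xi$, stop; in this case $\hat\beta\le\E w<\xi$. Otherwise obtain $h$ from the weak learner with $\mu\propto w$. If some $h'\in\{h,\hat h,-\hat h\}$ has $\E[(y-\psi)h']\ge\xi$, replace $\psi$ by $\psi+\xi h'$ clipped to $[-1,1]$, and repeat. If there is no such $h'$, stop. Each update lowers $\E(y-\psi)^2$ by at least $\xi^2$, so there are at most $\xi^{-2}$ updates.

Suppose that we stop for the second reason. Since $w\le2$, we have $\xi>\E[(y-\psi)\hat h]\ge\E w-4\hat\beta$. Define $\varphi=y$ on $S_0$ and $\varphi=-y$ elsewhere. We have $w\ge1$ where $\hat h\ne y$, and $w\le1$ where $\hat h=y$. Thus, at every point,
\[
(y-\psi)(\varphi-\hat h)\ge2\big(\ind[\hat h\ne y]-\ind[\varphi\ne y]\big).
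\]
Averaging gives $\E[(y-\psi)\varphi]\ge2(\hat\beta-\beta)-\xi$. By the guarantee of the weak learner,
\[
\xi>\E[(y-\psi)h]\ge\E[(y-\psi)\varphi]-2\alpha\,\E w\ge2(\hat\beta-\beta)-\xi-2\alpha(4\hat\beta+\xi).
\]
Rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\alpha=c/8$, $\ell=\ell(k,r,\alpha)$ and $\xi=\eps/11$. Let $L$ be the larger of $q(1+\log(2/(\sigma\xi)))$ and a sufficiently large constant depending on $k,r,c$. The algorithm applies Lemma~\ref{lem:boost} to the contaminated sample $S$, with the weak learner of Theorem~\ref{thm:weak}. Let $Q$ be the marginal of $D$, and let $S^*$ be the sample before contamination.

\medskip\noindent\textbf{The good points.}
Fix $f\in\cF_{k,r}$ with $\err_D(f)\le\opt+\xi$. We may assume that $\|p_i\|_2=1$, replacing any zero polynomial by $1$. Put $U=(d+1)^{\bl}e^L$, and let $E$ be the set of $x$ such that
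\[
\min_i|p_i(x)|<e^{-L^2}\qquad\text{or}\qquad\max_{u\in\cU}u(x)^2>U .
\]
The maximum is the sum of squares of an orthonormal basis of the polynomials of degree at most $\bl$. Its Gaussian mean is thus at most $(d+1)^{\bl}$. Markov's inequality and Fact~\ref{fact:gauss} give $\gamma(E)\le2e^{-L}$, so $Q(E)\le\xi$ by smoothness. Let $S_0$ consist of the uncontaminated examples with $y=f(x)$ and $x\notin E$.

\medskip\noindent\textbf{Sample size.}
For a suitable $n=d^{O(\bl)}\exp(O(L^C))$, the following hold together with probability at least $9/10$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item At most an $\opt+3\xi$ fraction of $S^*$ has $y\ne f(x)$ or $x\in E$.
\item For every polynomial $u$ of degree at most $2\bl$, the fraction of $S^*$ with $u>0$ is at most $Q(u>0)+\xi/(2BU)$.
\item For every possible output $\hat h$, the error under $D$ exceeds the error on $S^*$ by at most $\xi$.
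\end{enumerate}
Item (a) is Hoeffding's inequality. Item (b) is the Vapnik--Chervonenkis inequality, since degree-$j$ PTFs have VC dimension at most $(d+1)^j$. For (c), a weak hypothesis is constant on the at most $B$ cells defined by at most $B$ PTFs of degree $r$. The weak hypotheses therefore induce at most $2^B(n+1)^{B(d+1)^r}$ labelings of any $n$ points. The output is determined by at most $\xi^{-2}$ updates. Hence the logarithm of its growth function is $O(\xi^{-2}B(d+1)^r\log n)$, and (c) also follows from the Vapnik--Chervonenkis inequality.

\medskip\noindent\textbf{Tameness.}
Let $\mu$ have weights at most $2/(\xi n)$. For $u\in\cU$ and $\lambda>0$, put $Z=\{u^2>\lambda\}$. By (b) and smoothness,
\[
\mu(S_0\cap Z)\le\min\Big\{1,\frac{2}{\sigma\xi}\gamma(Z)^{1/q}\Big\}+\frac1{BU}\le e\,\gamma(Z)^{1/L}+\frac1{BU}.
\]
The last step uses $\min\{1,z\}\le z^{q/L}$ and the choice of $L$.

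Fix $b\le B$ and put $p=2L(2+\log b)$. Hypercontractivity gives $\gamma(Z)\le(p^{\bl}/\lambda)^{p/2}$. For $\lambda\ge ep^{\bl}$, this implies
\[
\gamma(Z)^{1/L}\le(p^{\bl}/\lambda)^{2+\log b}\le\frac1b\,(p^{\bl}/\lambda)^2 .
\]
Now take a union bound over $u_1,\dots,u_b\in\cU$ and integrate over $\lambda$. Since $u_i^2\le U$ on $S_0$,
\[
\int_{S_0}\max_iu_i^2\,d\mu\le ep^{\bl}+\int_{ep^{\bl}}^\infty e\,(p^{\bl}/\lambda)^2\,d\lambda+U\cdot\frac{b}{BU}\le(e+1)p^{\bl}+1\le M(b).
\]
Thus $S_0$ is $(L,B)$-tame for every distribution used in boosting.

\medskip\noindent\textbf{Error and complexity.}
Theorem~\ref{thm:weak} now supplies the hypothesis of Lemma~\ref{lem:boost}, with $\beta\le\opt+\eta+3\xi$ by (a). Since $1/(1-4\alpha)\le1+c$, the error of $\hat h$ on $S$ is at most $(1+c)(\opt+\eta+5\xi)$. Its error on $S^*$ is larger by at most $\eta$. By (c),
\[
\err_D(\hat h)\le(1+c)\,\opt+(2+c)\,\eta+11\xi .
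\]
There are at most $1+\xi^{-2}$ calls to Algorithm~\ref{alg}, and each takes time $\poly(n)$. Finally, $L=O_{k,r,c}(q\log(2/(\sigma\eps)))$, which gives the stated bound on $n$.
\end{proof}

\section{Agnostic Reliable Learning}\label{sec:rel}

Smoothness is preserved under mild reweighting, so Theorem~\ref{thm:main} also handles unequal costs for the two kinds of mistakes. This gives an approximate form of reliable learning \cite{KKM12}. Write
\[
\mathrm{FP}(h)=\Pr[h(x)=1,\ y=-1],\qquad\mathrm{FN}(h)=\Pr[h(x)=-1,\ y=1],
\]
and let $\opt_+=\inf\{\mathrm{FN}(f):f\in\cF_{k,r},\ \mathrm{FP}(f)=0\}$.

\begin{corollary}[Reliable Learning of Semialgebraic Concepts]\label{cor:rel}
Given i.i.d.\ samples with a $(q,\sigma)$-smooth marginal, one can find, with probability at least $2/3$, a hypothesis $h$ with $\mathrm{FP}(h)\le\eps$ and $\mathrm{FN}(h)\le(1+c)\opt_++\eps$. The sample and time bounds have the same form as in Theorem~\ref{thm:main}.
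\end{corollary}

\begin{proof}
Put $\lambda=\eps/3$. Keep every negative example, and keep each positive example with probability $\lambda$. An example is kept with probability $z\in[\lambda,1]$, so the resulting distribution $D'$ has a $(q,\sigma\lambda)$-smooth marginal. Moreover, $\err_{D'}(h)=(\mathrm{FP}(h)+\lambda\,\mathrm{FN}(h))/z$.

Apply Theorem~\ref{thm:main} to $D'$ with $\eta=0$ and accuracy $\lambda\eps$. It returns $h$ with
\[
\mathrm{FP}(h)+\lambda\,\mathrm{FN}(h)\le(1+c)\lambda\,\opt_++\lambda\eps\le3\lambda .
\]
Both bounds follow. Rejection sampling increases the cost by a factor $O(1/\eps)$ and fails with probability at most $1/10$.
\end{proof}

\end{document}
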